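\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\whm}{\widehat{\mu}}

\begin{document}

\title{Arithmetic progressions in fractal sets\\ without Roth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\L}aba and Pramanik proved that a closed set $E\subset[0,1]$ contains a non-trivial 3-term arithmetic progression if it carries a measure of dimension close to 1 with suitable Fourier decay. We give a short, self-contained proof. It uses Parseval's identity and a density increment on intervals, and needs no theorem from additive combinatorics or restriction theory.
\end{abstract}

\section{Introduction}

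\begin{definition}
A {\em non-trivial 3-term arithmetic progression} is a triple of real numbers $x,y,z$ with $x+z=2y$ and $x\neq y$. A set is {\em progression-free} if it contains no such triple.
\end{definition}

A set which fills almost all of some interval cannot be progression-free. By Lebesgue's density theorem, neither can a set of positive measure. Large Hausdorff dimension is not enough, since Keleti \cite{keleti} constructed a compact progression-free set of dimension 1. {\L}aba and Pramanik showed that progressions reappear under an additional assumption on the Fourier coefficients $\whm(k)=\int_0^1 e^{-2\pi ikx}d\mu(x)$ of a measure on the set.

\begin{theorem}[{\cite[Theorem 1.2]{LP}}]\label{thm-LP}
Given $C_1,C_2,B$ and $2/3<\beta\leq1$, there is an $\epsilon_0>0$ with the following property. Let $0<\alpha<1$ with $\alpha>1-\epsilon_0$, and let $\mu$ be a probability measure on a closed set $E\subset[0,1]$ such that

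\medskip

(A) $\mu([x,x+r])\leq C_1r^\alpha$ for all $x$ and all $0<r\leq1$,

\medskip

(B) $|\whm(k)|\leq C_2(1-\alpha)^{-B}|k|^{-\beta/2}$ for all integers $k\neq0$.

\medskip\noindent
Then $E$ contains a non-trivial 3-term arithmetic progression.
\end{theorem}

Shmerkin's examples \cite{shmerkin} show that $\epsilon_0$ cannot be made independent of the constants. Note that (A) forces $C_1\geq1$. We will prove the theorem in the following explicit form.

\begin{theorem}\label{thm-main}
Let $0<\alpha<1$, $0<\beta\leq1$ and $K\geq1$. Let $\mu$ be a probability measure on a closed set $E\subset[0,1]$ which obeys (A) and

\medskip

(B$'$) $|\whm(k)|\leq K|k|^{-\beta/2}$ for all integers $k\neq0$.

\medskip\noindent
Put $L=\lceil 12/\beta\rceil$ and $n=\lceil 32\ln(2C_1)\rceil$. If
\begin{equation}\label{e-hyp}
(1-\alpha)\log_2\big(2^{15}C_1K/\beta\big)\leq L^{-n},
\end{equation}
then $E$ contains a non-trivial 3-term arithmetic progression.
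\end{theorem}

To deduce Theorem \ref{thm-LP}, take $K=\max(1,C_2(1-\alpha)^{-B})$. The left side of (\ref{e-hyp}) then tends to 0 as $\alpha\to1$, while the right side depends only on $C_1$ and $\beta$.

The proof in \cite{LP} has three main ingredients. A restriction estimate shows that a smoothed version of $\mu$ has bounded density. Varnavides's quantitative form \cite{varnavides} of Roth's theorem \cite{roth} gives many progressions for that density. Finally, a measure is constructed on the set of progressions in $E$ and is shown to give no mass to the trivial ones.

Henriot, {\L}aba and Pramanik \cite{HLP} extended the theorem to all $\beta>0$, so that this feature of Theorem \ref{thm-main} is not new. Carnovale and Senger \cite{CS} replaced the hypotheses by an $L^q$ bound on $\whm$. Both papers obtain their main term from the arithmetic regularity lemma. Krause and de Orellana \cite{KO} proved a version in which (B) is replaced by the finiteness of a Fourier spectrum energy, with $\epsilon_0$ depending on that energy; see also the notes \cite{bright}. (Our comparison with these last two works is at the level of statements only.)

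Our proof uses none of the three ingredients. The reason is that Roth's theorem is needed only if we insist on counting progressions at a scale fixed in advance. We choose the scale instead. When $\alpha$ is close to 1, (A) leaves the maximal density of $\mu$ on intervals so little room to grow that it must be nearly the same at some pair of scales $r$ and $r^L$. On a densest interval of length $r$, the measure is then almost uniform at resolution $r^L$. It has many approximate progressions there, for the same reason as a set which almost fills an interval. Fourier decay turns these into an exact progression. We take the first two terms from disjoint intervals, so that trivial progressions never arise. The price is that we do not recover the lower bound on the total count of progressions in \cite[Proposition 2.4]{LP}, which is an intermediate step there and not part of the theorem.

The individual devices have well known sources. The Fourier expansion of the count and the density increment scheme go back to Roth \cite{roth}, and the comparison of $\mu$ with a smoothed version is from \cite{LP}. Combining pointwise Fourier decay with an $L^2$ bound coming from the dimension is done, for instance, in \cite{CS}. Pigeonholing among widely separated scales is due to Bourgain \cite{bourgain86}, \cite{bourgain88}; Fraser, Guo and Pramanik \cite{FGP} used it under (A) and (B) to find nonlinear patterns. Closest to our argument is the work of Kuca, Orponen and Sahlsten \cite{KOS} on parabolic patterns in the plane. They pass to a box of nearly maximal density, obtain there a measure which is almost uniform over many scales, and extract a configuration by compactness. In those papers curvature controls the high frequencies. Our observation is that (B) can play this role for arithmetic progressions.

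We write $|J|$ for the Lebesgue measure of $J$, and call a number {\em dyadic} if it equals $2^{-m}$ for an integer $m\geq1$. All $L^p$ norms are taken on $[0,1]$.

\section{Outline of the proof of Theorem \ref{thm-main}}

From now on $E$ and $\mu$ are as in Theorem \ref{thm-main}. By (A), $\mu$ has no atoms, so we may also regard $\mu$ and its restrictions as measures on $\rr/\zz$. For any such measure $\nu$ and $0<s<1$, define the 1-periodic function
$$
\nu_s(x)=s^{-1}\nu\big([x-\tfrac s2,x+\tfrac s2]\big).
$$
Its integral over $[0,1]$ is the total mass of $\nu$. For dyadic $r$, the maximal density of $\mu$ at scale $r$ is
$$
D(r)=\max_{0\leq a\leq1-r}r^{-1}\mu([a,a+r]).
$$
Since $[0,1]$ is a union of $1/r$ intervals of length $r$, and by (A),
\begin{equation}\label{e-D}
1\leq D(r)\leq C_1r^{\alpha-1}.
\end{equation}

Given a dyadic $r$, choose $I=[a,a+r]\subset[0,1]$ with $\mu(I)=rD(r)$. Put $h=r/8$, and let $\rho$ and $\sigma$ be the restrictions of $\mu$ to
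$$
J_1=[a+h,a+2h]\quad\hbox{and}\quad J_2=[a+3h,a+4h],
$$
respectively. For dyadic $s\leq h/4$, we count approximate progressions by
$$
\Lambda(s)=\int_0^1\int_0^1\rho_s(x)\,\sigma_s(y)\,\mu_s(2y-x)\,dx\,dy.
$$
Let $I_s=[a+\frac s2,a+r-\frac s2]$. If $x,y\in[0,1]$ and $\rho_s(x)\sigma_s(y)\neq0$, then $x$ and $y$ are within $s/2$ of $J_1$ and $J_2$. Hence $2y-x$ is within $3s/2$ of $[a+4h,a+7h]$, and
\begin{equation}\label{e-inside}
x,\ y,\ 2y-x\in I_s.
\end{equation}
Thus every interval which contributes to $\Lambda(s)$ lies in $I$, and none wraps around the circle. By the definition of $D(s)$, we also have
\begin{equation}\label{e-bounded}
\mu_s\leq D(s)\hbox{ on }I_s,\qquad \rho_s,\sigma_s\leq D(s)\hbox{ everywhere}.
\end{equation}

The theorem rests on two estimates, valid for all dyadic $r$ and $s\leq h/4$.

\begin{proposition}\label{prop-upper}
If $E$ is progression-free and $1-\alpha\leq\beta/4$, then
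$$
\Lambda(s)\leq40\,C_1K\beta^{-1}s^{\beta/4}.
$$
\end{proposition}

\begin{proposition}\label{prop-lower}
If $D(s)\leq\frac{32}{31}D(r)$, then $\Lambda(s)\geq r^2/400$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $E$ is progression-free. By (\ref{e-hyp}), we have $1-\alpha\leq1/L\leq\beta/4$. Let $r_0$ be the largest dyadic number not exceeding $2^{-14}\beta/(C_1K)$. For dyadic $r\leq r_0$, the number $s=r^L$ is dyadic and satisfies $s\leq r/32$ and $s^{\beta/4}\leq r^3$. Proposition \ref{prop-upper} gives
$$
\Lambda(s)\leq40\,C_1K\beta^{-1}r^3\leq40\cdot2^{-14}r^2<r^2/400.
$$
By Proposition \ref{prop-lower}, it follows that
$$
D(r^L)>\tfrac{32}{31}D(r)\quad\hbox{for all dyadic }r\leq r_0.
$$
We iterate this $n$ times, starting from $r_0$. Using $\ln\frac{32}{31}\geq\frac1{32}$ and both bounds in (\ref{e-D}), we get
$$
2C_1\leq\big(\tfrac{32}{31}\big)^n<D\big(r_0^{L^n}\big)\leq C_1r_0^{-(1-\alpha)L^n}.
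$$
Hence $(1-\alpha)\log_2(1/r_0)>L^{-n}$. Since $1/r_0<2^{15}C_1K/\beta$, this contradicts (\ref{e-hyp}).
\end{proof}

We prove the two propositions in Sections \ref{sec-upper} and \ref{sec-lower}.

\section{Proof of Proposition \ref{prop-upper}}\label{sec-upper}

We first note that $\Lambda(t)=0$ for all small enough dyadic $t$. Indeed, if $\Lambda(t)>0$, then by (\ref{e-inside}) there is a point
$$
(x,y,z)\in(E\cap J_1)\times(E\cap J_2)\times E
$$
with $|x-2y+z|\leq2t$. But $J_1\cap J_2=\emptyset$ and $E$ is progression-free, so $|x-2y+z|$ does not vanish on this compact set and is bounded away from 0 there.

Next, we compare $\Lambda(t)$ with $\Lambda(2t)$ for dyadic $t\leq s/2$. Expanding $\mu_t$ in its Fourier series, which converges in $L^2$, we get
\begin{equation}\label{e-fourier}
\Lambda(t)=\sum_{k\in\zz}\widehat{\rho_t}(k)\,\widehat{\sigma_t}(-2k)\,\widehat{\mu_t}(k).
\end{equation}
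For each of our measures $\nu$ we have $\widehat{\nu_t}(k)=\widehat{\nu}(k)\frac{\sin\pi kt}{\pi kt}$, where the fraction is read as 1 if $k=0$. Therefore
$$
|\widehat{\nu_t}(k)|\leq|\widehat{\nu}(k)|,\qquad
\widehat{\nu_{2t}}(k)=\cos(\pi kt)\,\widehat{\nu_t}(k).
$$
Replacing $t$ by $2t$ thus multiplies the $k$-th term of (\ref{e-fourier}) by $\cos^2\theta\cos2\theta$, where $\theta=\pi kt$. This factor is 1 for $k=0$, and in general
$$
|1-\cos^2\theta\cos2\theta|=(3-2\sin^2\theta)\sin^2\theta
\leq3|\sin\theta|^{\beta/2}\leq6(|k|t)^{\beta/2}.
$$
The factor $|k|^{\beta/2}$ cancels against the decay in (B$'$). By the Cauchy--Schwarz inequality and Parseval's identity,
$$
|\Lambda(2t)-\Lambda(t)|
\leq6Kt^{\beta/2}\sum_{k\neq0}|\widehat{\rho_t}(k)\,\widehat{\sigma_t}(-2k)|
\leq6Kt^{\beta/2}\|\rho_t\|_2\|\sigma_t\|_2.
$$
Both $\rho_t$ and $\sigma_t$ have integral at most 1. By (\ref{e-bounded}) and (\ref{e-D}), both are bounded by $C_1t^{\alpha-1}\leq C_1t^{-\beta/4}$. Hence $\|\rho_t\|_2\|\sigma_t\|_2\leq C_1t^{-\beta/4}$, and
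$$
|\Lambda(2t)-\Lambda(t)|\leq6C_1Kt^{\beta/4}.
$$
We sum this over $t=s/2,s/4,\dots$. Since $\Lambda(t)$ is eventually 0, and since $2^{\beta/4}-1\geq\frac{\beta}{4}\ln2$, we obtain
$$
\Lambda(s)\leq\frac{6C_1Ks^{\beta/4}}{2^{\beta/4}-1}\leq40\,C_1K\beta^{-1}s^{\beta/4}.
$$
This proves the proposition. \hfill$\square$

\section{Proof of Proposition \ref{prop-lower}}\label{sec-lower}

Write $M=D(s)$. The hypothesis says that $\mu(I)\geq\frac{31}{32}Mr=M(r-h/4)$. Divide $I$ into $r/s$ intervals of length $s$, each of which has mass at most $Ms$. If $J$ is a union of some of these intervals, then
\begin{equation}\label{e-uniform}
\mu(J)\geq\mu(I)-M(r-|J|)\geq M(|J|-h/4).
\end{equation}
In particular, $\mu(J_1)$ and $\mu(J_2)$ are at least $\frac34Mh$.

By Fubini's theorem, $\int_{I_s}\mu_s\geq\mu([a+s,a+r-s])$. Applying (\ref{e-uniform}) to the last interval, we see that $\mu_s$ is close to its upper bound $M$ on average:
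\begin{equation}\label{e-deficit}
\int_{I_s}(M-\mu_s)\leq M(r-s)-M(r-2s-h/4)=M(s+h/4)\leq\tfrac12Mh.
\end{equation}

Fix $y\in[0,1]$ with $\sigma_s(y)\neq0$. By (\ref{e-inside}) and (\ref{e-bounded}), wherever $\rho_s(x)\neq0$ we have $\rho_s(x)\leq M$, $2y-x\in I_s$ and $M-\mu_s(2y-x)\geq0$. Hence, by (\ref{e-deficit}),
\begin{align*}
\int_0^1\rho_s(x)\mu_s(2y-x)\,dx
&=M\mu(J_1)-\int_0^1\rho_s(x)\big(M-\mu_s(2y-x)\big)\,dx\\
&\geq M\mu(J_1)-M\int_{I_s}(M-\mu_s)\\
&\geq\tfrac34M^2h-\tfrac12M^2h=\tfrac14M^2h.
\end{align*}
Multiplying by $\sigma_s(y)$, integrating in $y$, and using $M\geq1$ and $h=r/8$, we conclude that
$$
\Lambda(s)\geq\tfrac14M^2h\,\mu(J_2)\geq\tfrac3{16}h^2\geq r^2/400.
$$
This proves the proposition, and with it Theorems \ref{thm-main} and \ref{thm-LP}. \hfill$\square$

\end{document}
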